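# Strong verbal closedness of finite groups is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** There is an algorithm that decides, from the multiplication table of a finite group $H$, whether $H$ is a retract of every finitely generated group in which it is verbally closed.

## 0. Introduction

Let $H$ be a subgroup of a group $G$. It is *verbally closed* in $G$ [MR14] if each element of $H$ that is a value of a word $w(x_1,x_2,\dots)$ on $G$ is also a value of $w$ on $H$. It is *algebraically closed* in $G$ if each finite system of equations over $H$ that is solvable in $G$ is solvable in $H$. When the first property implies the second for every overgroup $G$, the group $H$ is called *strongly verbally closed* [Mazh18]. A finite group has this property precisely when it is a retract of every finite (equivalently, finitely generated) group in which it is verbally closed [KMO23].

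Among the strongly verbally closed groups are:

- abelian groups [Mazh18];
- virtually free groups without nontrivial finite normal subgroups [KMM18];
- acylindrically hyperbolic groups without such subgroups [Bog19], [Bog22].

Finite normal subgroups are the obstacle in these theorems, and for finite groups themselves only partial answers were known. Symmetric groups [KK24], groups with nonabelian monolith, and dihedral groups of order not divisible by eight [KMO23] are strongly verbally closed. In the other direction, the centre theorem of [KMO23] shows that a finite strongly verbally closed group $H$ satisfies the following condition.

> **(C)** *If $C$ is the centraliser of an abelian minimal normal subgroup of $H$, then $C=Z(C)\times D$ for some $D\trianglelefteq H$.*

This condition is not sufficient (see Section 5). Our main result covers all finite groups.

**Theorem 1.** *There is an algorithm deciding whether a given finite group is strongly verbally closed. Consequently, there is a computable function $f$ such that a finite group $H$ is strongly verbally closed if and only if it is a retract of each group of order at most $f(|H|)$ containing it as a verbally closed subgroup.*

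A counterexample to strong verbal closedness, if there is one, can be found by search. The difficulty is to certify that there is none. Already for the dihedral group of order 30, the equations that detect non-retracts need unboundedly many unknowns (Section 5). Theorem 2 in Section 4 gives a finite criterion. It is combinatorial rather than structural, and far too large for practical computation.

We use Ramsey theory to make the required equations canonical. This route to decidability is known for relational structures [BPT13], [BPR23]. Here it meets an obstacle. A retraction may fail to exist because an element of $H$ is a long product of commutators in a normal subgroup of $G$. Such a product behaves like a symplectic form of large rank, and symplectic spaces are not Ramsey [IJ25], even after adding finite local data [BHJN26]. The Rounding Lemma of Section 2 removes this obstacle by replacing a long word with a compatible family of short ones.

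Section 1 contains the facts about $H$ that we need. Section 3 adapts the partite construction [NR89], iterated as in [HN19], to quotients of groups. The criterion is proved in Section 4. The examples in Section 5 do not depend on the rest of the paper.

**Notation.** We write $F(X)$ for the free group on $X$, and $[X,Y_1,\dots,Y_m]$ for $[\dots[X,Y_1],\dots,Y_m]$. The *joint image* of homomorphisms with a common domain is the image of their product map. From now on $H\ne1$ is a finite group satisfying (C), and $\mathcal V$ is the (locally finite) variety it generates.

## 1. Auxiliary lemmata

Let $M_1,\dots,M_k$ be the minimal normal subgroups of $H$. Put $C_i=C_H(M_i)$ and $L_i=H/C_i$, and let $\bar H$ be the image of $H$ in $\prod L_i$.

**Lemma 1.** *There are $Z_i,D_i\trianglelefteq H$ with $C_i=Z_i\times D_i$ and $Z_i$ abelian such that:*

1) *$Z_i\supseteq M_i$ if $M_i$ is abelian, and $Z_i=1$ otherwise;*
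2) *if $X\not\subseteq D_i$ and $Y_1,\dots,Y_m\not\subseteq C_i$ are normal in $H$, then $[X,Y_1,\dots,Y_m]\not\subseteq D_i$.*

**Proof.** We omit the index $i$. For 2) it suffices that each minimal normal subgroup of $H/D$ have centraliser $C/D$. If $M$ is nonabelian, this holds for $D=C$.

Let $M$ be abelian. By (C), there is a decomposition satisfying 1); take one with $Z$ minimal. A minimal normal subgroup of $H/D$ centralises $MD/D$, so it is the image of a minimal normal subgroup $M'\subseteq Z$. Suppose that $C'=C_H(M')$ is larger than $C$, and put $Z'=Z(C')\subseteq C$. By (C), there are $H$-equivariant projections $C'\to Z'$ and $C\to Z$. Their composition restricts to a retraction of $Z$ onto $Z\cap Z'\ne1$. Its kernel contains $M$, because $C'$ acts nontrivially on $M$. This kernel can replace $Z$, contrary to minimality. ∎

Let $\Lambda=F(y_h\mid h\in H)$. A *marked group* is a group with a homomorphism from $\Lambda$, and *marked homomorphisms* respect these maps. The group $H$ and its quotients are marked by $y_h\mapsto h$. An *$i$-site* of a marked group $\Gamma$ is a marked homomorphism $\varphi\colon\Gamma\to L_i$; the index $i$ is part of the site. A marked homomorphism $\rho\colon\Gamma\to H$ induces sites $\rho_1,\dots,\rho_k$.

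The next lemma provides a number $J$ and, for each $i$, a finite set $E_i\subset(\Lambda*F(a,b))^J$ with a map $\nu$ from $E_i$ to a finite group $T_i$. For an $i$-site $\varphi$ of $\Gamma$, put
$$\Omega_\varphi=E_i\times\ker\varphi\times\ker\varphi .$$
The rules $(e,a,b)\mapsto e(a,b)$ and $(e,a,b)\mapsto\nu(e)$ define homomorphisms $\operatorname{ev}\colon F(\Omega_\varphi)\to\Gamma^J$ and $\nu\colon F(\Omega_\varphi)\to T_i$. We call $W\in F(\Omega_\varphi)$ a *witness* if $\nu(W)\ne1$.

**Lemma 2.** *One can compute $J,E_i,T_i,\nu$ so that the following holds for each $i$-site $\varphi$ of a marked group $\Gamma$.*

1) *If $W$ is a witness and $\rho\colon\Gamma\to H$ is marked with $\rho_i=\varphi$, then $\rho(\operatorname{ev}W)\notin D_i^J$.*
2) *Let $\Gamma=\Lambda*F(X)$ with $X$ finite, and let $N\trianglelefteq\Gamma$. If $\rho(N)\not\subseteq D_i$ for all marked $\rho$ with $\rho_i=\varphi$, then $\operatorname{ev}W\in N^J$ for some witness $W$.*

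**Proof.** Tuples can be padded with identities, so we treat each $i$ separately and omit it. Put $K=\ker\varphi$.

If $M$ is nonabelian, take $J=1$, $T=L$ and $E=\{a\}\cup\{y_h\mid h\in H\}$, with $\nu(a)=1$ and $\nu(y_h)=hC$. Then $\nu=\varphi\circ\operatorname{ev}$ and $\operatorname{ev}$ is onto, which gives both assertions.

Let $M$ be abelian. Index the coordinates by the characters $\chi\colon Z\to T=\mathbb Z/|H|\mathbb Z$. Let $\operatorname{pr}\colon C\to Z$ be the projection, and put $\theta(c)=\sum_\chi\chi(\operatorname{pr}c_\chi)$ for $c\in C^J$. Choose preimages $\lambda_l\in\Lambda$ of the elements $l\in L$. Let $E$ consist of:

- the tuples whose only nontrivial coordinate belongs to a fixed finite generating set of $\ker(\Lambda\to L)$;
- the tuples whose only nontrivial coordinate is $[a,b]$;
- the tuples $\bigl(\prod_l\lambda_la^{n_{\chi l}}\lambda_l^{-1}\bigr)_\chi$, where $(n_{\chi l})$ runs over a basis of the lattice of integer arrays satisfying
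$$\sum_{\chi,l}n_{\chi l}\,\chi(l\cdot z)=0\quad\text{for all }z\in Z.\tag{1}$$

For $a,b\in C$, the value $\theta(e(a,b))$ depends only on $e$. We take it as $\nu(e)$, and 1) follows.

In 2), a change of basis allows us to assume that $X\subset K$. Each $\zeta\in Z^X$ then defines a marked $\rho_\zeta$ over $\varphi$. We have $\rho_\zeta(N\cap K)\not\subseteq D$: either $N\subseteq K$, or Lemma 1 applies to $\rho_\zeta([K,N])$. So the affine system
$$\operatorname{pr}\rho_\zeta(n)=1\qquad(n\in N\cap K)$$
has no solution $\zeta$. By duality of finite abelian groups, some sum $\sum_j\chi_j(\operatorname{pr}\rho_\zeta(n_j))$ is a nonzero constant. Multiplying together the $n_j$ with equal $\chi_j$, we get $u\in(N\cap K)^J$ such that $\theta(\rho_\zeta(u))$ is a nonzero constant.

Modulo $[K,K]$, the coordinate $u_\chi$ is an element of $\Lambda\cap K$ times $\prod_{x,l}\lambda_lx^{n^x_{\chi l}}\lambda_l^{-1}$. Constancy means that each array $n^x$ satisfies (1). Hence $u=\operatorname{ev}W$ for some $W$, and $\nu(W)=\theta(\rho_\zeta(u))$ is nonzero. ∎

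The existence of a number $r$ in the next lemma follows from [AMM14]. We need to compute it, and we do so by an argument in the style of the Oates–Powell theorem (see [Neu67], Chapter 5).

**Lemma 3.** *One can compute $r\ge|H|^3$ with the following property. Let $\Phi$ be a free group of finite rank. Suppose that elements $w_A\in A$ are chosen in all quotients $A\in\mathcal V$ of $\Phi$ of order at most $r$, compatibly with the natural maps. Then some $w\in\Phi$ has image $w_A$ in each $A$ that embeds in $H$.*

**Proof.** Let $n$ be the rank of $\Phi$. An $n$-tuple $x$ in a finite power of $H$ presents $\langle x\rangle$ as a quotient of $\Phi$. If $|\langle x\rangle|\le r$, put $f(x)=w_{\langle x\rangle}$. By compatibility, $f$ is computed coordinatewise, and we use this rule to define $f$ on all tuples in all finite powers of $H$. We show by induction on the order of $P=\langle x\rangle$ that $f(x)\in P$. The tuple of projections in $H^{H^n}$ then gives the lemma.

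Put $s=2|H|$ and $\bar P=P/\operatorname{Frat}P$. By Gaschütz's theorems (see [DH92], Chapter A), abelian normal subgroups of $\bar P$ are complemented and have nilpotent preimages in $P$. Also, the socle of $\bar P$ is its generalised Fitting subgroup, and so contains its centraliser.

Chief factors of $P$ have order at most $|H|$. If the socle of $\bar P$ is a product of fewer than $2s$ minimal normal subgroups, we therefore get computable bounds on $|\bar P|$, on the number of generators of $P$, and on $|P|$. Take $r$ larger than the last bound and than $|H|^{2^s}$.

We may thus assume that $\bar P$ contains a direct product of minimal normal subgroups $\bar N_1,\dots,\bar N_s$, all abelian or all nonabelian. In the first case, let $\bar S$ be a complement to this product. In the second, let $\bar S$ be the normaliser of a product of nontrivial Sylow subgroups of the $\bar N_j$. For the preimages in $P$ we have $P=SN_1\cdots N_s$ (by the Frattini argument in the second case), and omitting any $N_j$ gives a proper subgroup. Write $x=x_0x_1\cdots x_s$, where $x_0\in S^n$ and $x_j\in N_j^n$. For $\varnothing\ne I\subseteq\{1,\dots,s\}$, let $x^I$ be this product with the factors $x_j$, $j\in I$, deleted. By induction, $f(x^I)\in P$.

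For a moment, regard the $x_j$ as tuples of free variables. Let $\delta_j$ be the endomorphism killing $x_j$, and put $\partial_jv=v\,\delta_j(v)^{-1}$. For any word $w$,
$$\partial_1\cdots\partial_s\,w(x)=w(x)\,\Theta\bigl(w(x^I)\mid I\ne\varnothing\bigr),$$
where the word $\Theta$ does not depend on $w$. The left-hand side is killed by each $\delta_j$. Hence it lies in the $c$-th term of the lower central series of the normal closure of any $c$ of the tuples $x_1,\dots,x_s$.

In each coordinate projection of $P$, at least $|H|$ of the $N_j$ map into the Fitting subgroup. (In the nonabelian case, the images that are nontrivial modulo the image of $\operatorname{Frat}P$ form a direct product there.) So $w(x)\Theta(w(x^I))=1$ in each coordinate. In a given coordinate, $f$ agrees with a single word on the $2^s$ tuples $x$, $x^I$, because $r\ge|H|^{2^s}$. Thus $f(x)=\Theta(f(x^I))^{-1}\in P$. ∎

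## 2. Rounding in free groups

Let $K\trianglelefteq\Gamma$ be groups and let $E$ be a finite set. Let $\mathcal P$ be a finite set of quotients $\Gamma/N$ of order at most $r$, with $N\subseteq K$. Assume that with $\Gamma/N$ it contains each quotient $\Gamma/N'$ with $N\subseteq N'\subseteq K$. Write $p\le q$ if $p$ is a quotient of $q$. Any $p,q$ have a meet $p\wedge q$, given by the product of the kernels. The sets of elements above and below $p$ are denoted ${\uparrow}p$ and ${\downarrow}p$.

For $p=\Gamma/N$, put $\Omega_p=E\times(K/N)^2$ and $F_p=F(\Omega_p)$. A *thread* on a subset of $\mathcal P$ is a family of elements $x_p\in F_p$ compatible with the natural epimorphisms $F_q\to F_p$. Its *length* is the largest length of a component. Each $x\in F(E\times K^2)$ defines a thread $(x_p)$ on $\mathcal P$. In particular, each element of $F_p$ extends to a thread of the same length.

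**Rounding Lemma.** *From $r$, $|E|$ and $m$ one can compute $\ell$ with the following property. For all $\Gamma,K,\mathcal P$ and each $x\in F(E\times K^2)$, there is a thread $y$ on $\mathcal P$ of length at most $\ell$ such that, for each $p$, all homomorphisms from $F_p$ to groups of order at most $m$ agree on $x_p$ and $y_p$.*

The point is that $\ell$ depends neither on $x$ nor on $|\mathcal P|$. The thread $y$ need not come from an element of $F(E\times K^2)$. We prove three lemmata first.

**Lemma 4.** *Let $x$ be a thread on a downward closed subset of ${\downarrow}q$. Then some element of the group algebra $\mathbb Q[F_q]$ maps to $x_p$ for every $p$ in this subset.*

**Proof.** Let $p_1,\dots,p_n$ be the maximal elements of the subset. Call a system of vector spaces $(V_p)_{p\le q}$ *good* if the alternating complex
$$V_q\to\bigoplus_iV_{p_i}\to\bigoplus_{i<j}V_{p_i\wedge p_j}\to\dots\to0$$
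is exact at all terms after the first. Extensions and ascending unions of good systems are good, and so is the quotient of a good system by a good subsystem. It suffices to show that $\mathbb Q[F_p]$ is good.

The system $\mathbb Q[\Omega_p^d]$ is good for each $d$. Indeed, for $q=\Gamma/N$, its terms are the coinvariants of $\mathbb Q[\Omega_q^d]$ under normal subgroups of the finite group $(K/N)^{2d}$. An irreducible summand survives at $p\wedge p'$ exactly when it survives at both $p$ and $p'$. So it contributes the augmented cochain complex of a (possibly empty) simplex.

Next, the span of a union of diagonals $\{\omega_j=\omega_{j+1}\}$ in $\Omega_p^d$ is good. This follows by induction on the number of diagonals from the exact sequence $0\to V\cap V'\to V\oplus V'\to V+V'\to0$.

Finally, filter $\mathbb Q[F_p]$ by word length. The $d$-th layer is a direct sum, over the sign patterns of words, of quotients of $\mathbb Q[\Omega_p^d]$ by such spans. ∎

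Fix $q$. For $p\le q$, put $R_p=\ker(F_q\to F_p)$, so that $R_pR_{p'}=R_{p\wedge p'}$. For $\mathcal J\subseteq{\downarrow}q$, put $R_{\mathcal J}=\bigcap_{p\in\mathcal J}R_p$. Let $B_p\subseteq F_p$ consist of the elements with trivial image in $F_{p'}$ for all $p'<p$.

**Lemma 5.** *If $\mathcal J_1,\mathcal J_2\subseteq{\downarrow}q$ are downward closed, then $R_{\mathcal J_1\cap\mathcal J_2}/R_{\mathcal J_1}R_{\mathcal J_2}$ is locally finite.*

**Proof.** We use induction on the size of $\mathcal J=\mathcal J_1\cup\mathcal J_2$. It suffices to treat the pairs $({\downarrow}p,\ \mathcal J\setminus p)$ with $p$ maximal in $\mathcal J$. Indeed, we may assume that $\mathcal J_1\not\subseteq\mathcal J_2$. Take $p$ maximal in $\mathcal J_1\setminus\mathcal J_2$. By the modular law, $R_{\mathcal J_1\setminus p}/R_{\mathcal J_1}R_{\mathcal J\setminus p}$ embeds in $R_{{\downarrow}p\setminus p}/R_pR_{\mathcal J\setminus p}$, and the induction hypothesis applies to $(\mathcal J_1\setminus p,\ \mathcal J_2)$.

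Let $p_1,\dots,p_n$ be the maximal elements of $\mathcal J$, and let $P$ be the image of $F_q$ in the group of threads on $\mathcal J$. Identify $B_i=B_{p_i}$ with the group of threads trivial outside $p_i$. We must show that $B_i/(B_i\cap P)$ is locally finite. For $n\le2$ it is trivial, because $R_{p_1}R_{p_2}=R_{p_1\wedge p_2}$. Let $n\ge3$.

*Reduction to a homomorphism.* For $j\ne i$, the quotient $B_i/(B_i\cap B_jP)$ is locally finite, by induction applied to $\mathcal J\setminus p_j$. So $B_i^0=\bigcap_{j\ne i}(B_i\cap B_jP)$ has locally finite quotient in $B_i$. It is normal in $F_{p_i}$. Using two different indices $j$, we see that $[B_i^0,B_i^0]\subseteq P$. Put
$$B^0=\prod B_i^0,\qquad M=\bigl(B^0/(B^0\cap P)\bigr)\otimes\mathbb Q .$$
It suffices to prove that $M=0$.

Each element of $B_i^0$ has a power congruent modulo $P$ to an element of $B_j^0$. Hence each $B_j^0$ spans $M$, and each $R_{p_j}$ acts trivially on $M$ by conjugation. Put $p^*=p_1\wedge\dots\wedge p_n$, and let $P_0\subseteq P$ be the image of $R_{p^*}=\prod R_{p_j}$. Then the map $B^0\to M$ extends to a homomorphism $\delta\colon\mathcal G=B^0P_0\to M$ that vanishes on $P_0$. All threads in $\mathcal G$ are trivial on ${\downarrow}p^*$.

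*Reduced threads.* For each $p\in\mathcal J\setminus{\downarrow}p^*$, there is $D_p\trianglelefteq F_p$ contained in $B_p$, with $B_p/D_p$ locally finite, such that each $u\in D_p$ is the $p$-component of a thread $s_p(u)\in\mathcal G$ trivial outside ${\uparrow}p$. For $p=p_i$, take $B_i^0$. For the other $p$, apply induction to $({\downarrow}p,\ \mathcal J\setminus{\uparrow}p)$.

Choose transversals of $D_p$ in $F_p$ containing 1, and call a thread of $\mathcal G$ *reduced* if its components lie in them. Given $x\in\mathcal G$, run through the indices $p$ in a fixed linear extension of the order. At each index, multiply on the right by the thread $s_p(u_p)$ that puts the $p$-component into its transversal. This does not change the earlier components, so we obtain a reduced thread $x^\flat$. By induction on $p$, the element $u_p=u_p(x_p)$ depends only on $x_p$.

For $x\in\mathcal G$, the map $y\mapsto(yx)^\flat$ is injective on reduced threads. Indeed, once the components of $y$ strictly below $p$ are known, so are the corresponding factors $s_{p'}(u_{p'})$, and then $(yx)^\flat$ determines $y_pD_p$.

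Let $S\subset\mathcal G$ be finite, and let $Y$ be the closure of $\{1\}$ under these maps for $x\in S$. We claim that $Y$ is finite. Suppose that the components strictly below $p$ take finitely many values on $Y$. Then the $y_p$ lie in finitely many cosets $B_pt$; we take $t=1$ for the trivial coset. Modulo $D_p$, each step multiplies $y_p$ on the right by an element $z$ of a fixed finite set. So $y_p\in btD_p$, where $b$ lies in the subgroup generated by the finitely many elements $tzt'^{-1}$ belonging to $B_p$. This subgroup is finite modulo $D_p$, and the claim follows by induction on $p$.

*Averaging.* Thus each $x\in S$ permutes $Y$. Summing $\delta((yx)^\flat)$ over $y\in Y$ gives
$$|Y|\,\delta(x)=-\sum_p\sum_{y\in Y}\delta\bigl(s_p(u_p(y_px_p))\bigr).$$
So, on any finite subset of $\mathcal G$, the map $\delta$ is a sum of functions of single components.

Let $x\in B^0$. By Lemma 4, some $\mu\in\mathbb Q[P]$ has the same image as $x$ in each $\mathbb Q[F_p]$. This remains true after we discard the terms of $\mu$ that are nontrivial at $p^*$. Hence $\delta(x)$ is a linear combination of values of $\delta$ on $P_0$, so it is zero. ∎

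In the rest of this section, *bounded* means bounded by a computable function of $r$, $|E|$, $m$ and the bounds already given. For words and threads it refers to length. There are finitely many configurations consisting of a pair $(\Gamma/N,K/N)$ and bounded words in the associated free groups, and they can be listed. So any finite, verifiable object that exists for each configuration is found by search and is bounded. For example, a bounded element of a subgroup generated by bounded elements is a bounded word in them.

For $b\le p$, let $B_p^b\subseteq F_p$ consist of the elements trivial at all $p'$ with $b\le p'<p$. A *$(b,p)$-spike* is a thread on ${\uparrow}b$ that is trivial outside ${\uparrow}p$. Its *value* is its $p$-component.

**Lemma 6.** *A subgroup $U\subseteq B_p^b$ generated by bounded elements has a subgroup of bounded index generated by values of bounded $(b,p)$-spikes.*

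**Proof.** We use downward induction on the order $|p|\le r$. For $n=|p|,\dots,r$, we construct boundedly many bounded threads $x^1,\dots,x^d$ on ${\uparrow}p$ such that:

- their $p$-components generate a subgroup of bounded index in $U$;
- if $q\ge p$ and $|q|\le n$, their $q$-components are trivial at all $p'\le q$ in ${\uparrow}b\setminus{\uparrow}p$.

For $n=r$, extending these threads by 1 gives the required spikes. For $n=|p|$, take any bounded threads extending the generators of $U$.

To pass from $n$ to $n+1$, consider $q>p$ of order $n+1$. Let $\mathcal J_1$ be the downward closure of $\{q'\mid p\le q'<q\}$, and let $\mathcal J_2$ be that of ${\downarrow}q\cap({\uparrow}b\setminus{\uparrow}p)$. Then $R_{\mathcal J_1}=B_q^p$, and all $x_q^j$ lie in $R_{\mathcal J_1\cap\mathcal J_2}$.

By Lemma 5, the free group of rank $d$ has a subgroup of finite index on which $v\mapsto v(x_q^1,\dots,x_q^d)$ takes values in $B_q^pR_{\mathcal J_2}$. This subgroup is free, so on it the map agrees modulo $R_{\mathcal J_2}$ with a homomorphism to $B_q^p$. The subgroup and the homomorphism are found by search, so they are bounded. Apply the induction hypothesis to the image of this homomorphism. We get a subgroup of bounded index such that, for each bounded $v$ in it, $v(x_q^1,\dots,x_q^d)$ is congruent modulo $R_{\mathcal J_2}$ to the value of a bounded $(p,q)$-spike $s_{q,v}$.

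The intersection of these subgroups over all $q$ still has bounded index, since only boundedly many subgroups occur. For its Schreier generators $v$, take the new threads
$$v(x^1,\dots,x^d)\prod_qs_{q,v}^{-1}.$$
They have both required properties. They are bounded because each element of $\mathcal P$ lies above boundedly many $q$. ∎

**Proof of the Rounding Lemma.** Call a thread *negligible* if all its components are killed by all homomorphisms to groups of order at most $m$. Negligible threads form a normal subgroup. Write $x=x^1\cdots x^g$ as a product of letters and their inverses.

For $n=0,\dots,r$, we find bounded threads $z^j$, congruent to $x^j$ modulo negligible threads, such that all the products $y^j=z^1\cdots z^j$ have bounded components at each $p$ of order at most $n$. For $n=0$, take $z^j=x^j$. For $n=r$, the thread $y^g$ proves the lemma.

Suppose that this is done for $n$, and let $|p|=n+1$. There are boundedly many cosets $B_py_p^j$, and consecutive ones differ by the bounded right factors $z_p^j$. Deleting loops from the sequence of cosets shows that they have bounded representatives $t_j$, with $t_0=1$. So the elements $b_j=t_{j-1}z_p^jt_j^{-1}\in B_p$ are bounded.

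Apply Lemma 6 with $b=\Gamma/K$. The group $\langle b_1,\dots,b_g\rangle$ has a subgroup $U_0$ of bounded index generated by values of boundedly many bounded spikes. We may take these spikes negligible: substitute them into generators of the group of words that are laws in all groups of order at most $m$.

Choose bounded representatives $c_j$ of the cosets $U_0b_1\cdots b_j$, with $c_0=1$. Then $v_j=c_{j-1}b_jc_j^{-1}$ is a bounded element of $U_0$. Therefore $u_j=(c_jt_j)^{-1}v_j^{-1}(c_jt_j)$ is the value of a bounded negligible spike, and
$$c_{j-1}t_{j-1}\,z_p^j\,u_j=c_jt_j .$$
Multiply $z^j$ on the right by these spikes, for all $p$ of order $n+1$. The new threads are bounded, and their components of order at most $n$ are unchanged. The new $y_p^j$ equals $c_jt_j$, which is bounded. ∎

## 3. Sparse families of quotients

Let $\Delta$ be a group and let $\mathcal O$ be a finite partially ordered set with a least element. Suppose that each $o\in\mathcal O$ has a finite quotient $A_o$ of $\Delta$, and that $o'\mapsto A_{o'}$ is an order isomorphism from ${\downarrow}o$ onto the set of all quotients of $A_o$. Suppose also that each $o$ has a finite set of *colours*, with compatible maps from the colours of $o$ to those of each $o'\le o$.

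A *family* is a group $P$ with a homomorphism from $\Delta$ and a finite set of *members* $(o,\beta)$, closed under passing to quotients. Here $\beta\colon P\to A_o$ is a homomorphism respecting the maps from $\Delta$. A *colouring* assigns to each member $(o,\beta)$ a colour of $o$, compatibly with passing to quotients. The *tautological family* is $\Delta$ with one member for each $o$.

Consider a finite tree whose vertices carry elements of $\mathcal O$, adjacent ones being comparable. Its *limit* is the group of compatible choices of elements of the groups $A_o$ at the vertices. A *tree model* of members $(o_j,\beta_j)$ is such a tree with chosen vertices $v_j$ carrying $o_j$, such that the image of the limit in $\prod A_{o_j}$ is contained in the joint image of the $\beta_j$.

**Sparseness Lemma.** *For each $n$, there is a family on a finite group $P$ such that:*

1) *members with equal kernels coincide;*
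2) *each collection of members whose joint image has order at most $n$ has a tree model;*
3) *if $P$ has a colouring, then so does the tautological family.*

**Proof.** From any family $C$ we construct a finite family satisfying 1), each colouring of which yields a colouring of $C$. If $C$ satisfies 1), and 2) for $n-1$, then the new family will satisfy 2) for $n$. Iteration, starting from the tautological family, proves the lemma.

A *picture* is a finite family $P$ with a homomorphism $s\colon C\to P$ that respects $\Delta$ and pulls members back to members. The initial picture $P_0$ is the product of the groups $A_o$ over all members $(o,\alpha)$ of $C$. Its members are the projections and their quotients. It satisfies 1), and also 2) for all $n$, being itself the limit of a tree. We modify the picture once for each member $(o,\alpha)$ of $C$, as follows.

Let $P$ be the current picture. Let $S$ be the set of those $\sigma$ for which $(o,\sigma)$ is a member and $\sigma s=\alpha$. Let $\bar P\subseteq A_o^S$ be their joint image; it contains the constant functions. Take $N$ large. Let $D$ be the group of functions $S^N\to A_o$ generated by the functions
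$$x^{(j)}\colon(\sigma_1,\dots,\sigma_N)\mapsto\sigma_j(x)\qquad(x\in P,\ 1\le j\le N).$$
A *line* is a map $\lambda\colon S\to S^N$ each coordinate of which is either constant or the identity (*active*), with at least one active coordinate. Restriction along $\lambda$ maps $D$ onto $\bar P$. Put
$$P'=\Bigl\{(d,(x_\lambda))\in D\times\prod_\lambda P\ \Bigm|\ d\circ\lambda\text{ is the image of }x_\lambda\text{ in }\bar P\text{ for each }\lambda\Bigr\}.$$
The projections $P'\to D$ and $p_\lambda\colon P'\to P$ are onto. The members of $P'$ are the pairs $(o',\beta p_\lambda)$, where $(o',\beta)$ is a member of $P$. Define $s'\colon C\to P'$ by taking $d$ to be the constant $\alpha(c)$ and all $x_\lambda$ to be $s(c)$. The kernel of $P'\to D$ is the direct product of copies $K_\lambda$ of $\ker(P\to\bar P)$.

*Colourings.* Evaluation of $d$ at a point of $S^N$ is a member of $P'$. By the Hales–Jewett theorem [HJ63], for large $N$ each colouring of $P'$ is constant on the points of some line $\lambda$. Through $p_\lambda$, it gives a colouring of $P$ that is constant on the members over $(o,\alpha)$. This passage preserves constancy over the other members of $C$. Going back through all the steps, we obtain a colouring of $P_0$ that descends to $C$.

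*Property 1).* Assume it for $P$. It follows for $P'$ from the next assertion.

> $(*)$ If $(o',\beta)$ is a member of $P$ and $\beta p_\mu=\gamma p_\lambda$, then $(o',\gamma)$ is a member of $P$.

We may assume that $\lambda\ne\mu$. Then $\beta$ and $\gamma$ factor through $\bar P$, and $\beta(d\circ\mu)=\gamma(d\circ\lambda)$ for all $d\in D$. Substitute $d=x^{(j)}$. If some $j$ is active in both lines, then $\beta=\gamma$. Otherwise each of $\beta,\gamma$ factors through an element of $S$. Then $o'\le o$ by 1), and $(*)$ follows.

*Property 2).* Assume it for $P$. Consider members of $P'$ with joint image $Q$, where $|Q|\le n$. A tree model of their pullbacks to $C$ is also a model for them. So we may assume that $C$ maps onto $Q$.

If all these members factor through $D$, their pullbacks factor through $\alpha$. By 1) for $C$, the pullbacks are quotients of $(o,\alpha)$, and a star with centre $o$ is a model.

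Otherwise, some member is nontrivial on some $K_\lambda$. Divide the members into those that factor through $p_\lambda$ and the rest. If the second part is empty, use $(*)$ and 2) for $P$. If not, the joint images $Q_1,Q_2$ of the two parts are both smaller than $Q$: the second part kills $K_\lambda$ and does not factor through $p_\lambda$. By Goursat's lemma, $Q=Q_1\times_{Q_0}Q_2$ for a common quotient $Q_0$. The map $P'\to Q_0$ kills every $K_\mu$, so its pullback to $C$ is a quotient of $(o,\alpha)$. Add this member to the pullback of each part. Both collections have tree models by the assumption on $C$. Identifying the two vertices chosen for the added member gives the required model. ∎

## 4. Finite strongly verbally closed groups

A *configuration* is a marked group $\Gamma$ whose sites are divided into *alive* and *dead* ones, so that no alive sites $\varphi_1,\dots,\varphi_k$ (with $\varphi_i$ an $i$-site) have joint image contained in $\bar H$.

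The *type* of a marked epimorphism $\alpha\colon\Gamma\to A$ records, for each $I\subseteq\{1,\dots,k\}$, which subgroups of $A\times\prod_{i\in I}L_i$ are joint images of $\alpha$ and alive sites $\varphi_i$, $i\in I$. (Similar data are used for forbidden subgraphs in [CSS99].) A *typed group* is a marked group $A\in\mathcal V$ of order at most $r$, together with a type arising in this way. Here $r$ is given by Lemma 3.

The type determines which sites of $A$ are alive, meaning that their compositions with $\alpha$ are. It also determines the types of all quotients of $A$. Typed groups can be listed effectively: keep one tuple of alive sites for each recorded subgroup, and replace $\Gamma$ by the joint image of $\alpha$ and these sites.

**Lemma 7.** *Let the vertices of a finite tree carry typed groups, one of any two adjacent groups being a quotient of the other. For each $i$, choose an alive $i$-site at some vertex. Then the joint image of these sites on the limit of the tree is not contained in $\bar H$.*

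**Proof.** For a subtree with root $v$, consider the following assertion. In a configuration $\alpha\colon\Gamma\to A_v$ realising the type at $v$, there are alive sites $\varphi_i$, one for each site chosen in the subtree, such that the joint image of $\alpha$ and the $\varphi_i$ is contained in the corresponding image of the limit of the subtree.

This assertion depends only on the type. It passes across an edge to the parent of $v$, because a configuration realising the larger of the two typed groups realises both. It is preserved when subtrees are joined at a common root, and when sites chosen at the root are added. So it holds for the whole tree, and the lemma follows from the definition of a configuration. ∎

Enlarge $J$ so that there is a tuple $z_0\in\Lambda^J$ of defining relators of $H$. We treat the index 0 as an extra site that factors through every quotient. For finite $A\in\mathcal V$, let $A[t]$ be the largest quotient of $A*F(t_1,\dots,t_J)$ lying in $\mathcal V$; it is finite.

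Suppose that a typed group $A$ has *relators* $z_\varphi\in A^J$, one tuple for each dead site. A *local solution* consists of an element $h\in H$, a linear order on the dead sites, and elements $U_\varphi\in A[t]$, for $\varphi$ dead or 0, such that:

- **(S1)** $U_\varphi(1)=1$, and $U_\varphi$ is trivial in $A'[t]$ for each quotient $A'$ of $A$ through which $\varphi$ does not factor;
- **(S2)** no homomorphism $A\to H$, marked or not, sends $y_h\,U_0(z_0)\prod_{\varphi\text{ dead}}U_\varphi(z_\varphi)$ to $h$.

The product is taken in the given order. By (S1), a local solution for $A$ induces one for each quotient of $A$.

The *alphabet* of a typed group or configuration $A$ is
$$\Sigma(A)=A^2\sqcup\bigsqcup_{\varphi\text{ dead}}\Omega_\varphi .$$
A quotient map $A\to A'$ induces a surjection $\Sigma(A)\to\Sigma(A')$. It is the natural map on $A^2$, and on $\Omega_\varphi$ if $\varphi$ factors through $A'$. For the other $\varphi$, it sends $(e,a,b)\in\Omega_\varphi$ to the image of $(a,b)$ in $A'^2$. A surjection of well-ordered sets is *rigid* if taking the least preimage is an increasing map.

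Take $\ell$ satisfying the Rounding Lemma for $r$, all the sets $E_i$, and $m=\max(r^J,|T_1|,\dots,|T_k|)$. A *card* is a typed group $A$ with a linear order on $\Sigma(A)$ and a witness $W_\varphi\in F(\Omega_\varphi)$ of length at most $\ell$ for each dead site. Its relators are $z_\varphi=\operatorname{ev}W_\varphi$. Each quotient $A'$ of $A$ inherits the structure of a card, with the order that makes $\Sigma(A)\to\Sigma(A')$ rigid. Up to isomorphism there are finitely many cards, and they can be listed.

A choice of local solutions is *coherent* if it commutes with isomorphisms and with passing to quotients.

**Theorem 2.** *For a nontrivial finite group $H$ satisfying* (C), *the following are equivalent:*

1) *$H$ is strongly verbally closed;*
2) *$H$ is a retract of each finite group in which it is verbally closed;*
3) *there is a coherent choice of local solutions for all cards.*

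Theorem 1 follows. Condition (C) is necessary, and both (C) and 3) are finite checks. To compute $f(n)$, search for a finite counterexample $G$ for each group of order $n$ that fails them. Verbal closedness in a finite $G$ can be tested, as it suffices to examine the finitely many word maps in $|G|$ variables.

**Proof of Theorem 2.** For $1)\Rightarrow2)$, regard the multiplication table of the overgroup as a system of equations over $H$.

**$3)\Rightarrow1)$.** Suppose that a finite system with unknowns $X$ is solvable in $G\supseteq H$ but not in $H$. A solution gives a marked homomorphism $\Gamma=\Lambda*F(X)\to G$. No marked $\rho\colon\Gamma\to H$ kills its kernel $N$. We must show that $H$ is not verbally closed in $G$.

Call an $i$-site of $\Gamma$ alive if it equals $\rho_i$ for a marked $\rho$ with $\rho(N)\subseteq D_i$. This is a configuration. Otherwise, by freeness, there is a marked $\rho$ with all $\rho_i$ alive; choose it with $|\rho(N)|$ minimal. Then $1\ne\rho(N)\subseteq\bigcap C_i$, so $\rho(N)$ contains some abelian $M_i$. Take $\rho'$ with $\rho'_i=\rho_i$ and $\rho'(N)\subseteq D_i$. Since $H=H/Z_i\times_{L_i}H/D_i$, there is a marked $\rho''$ equal to $\rho$ modulo $Z_i$ and to $\rho'$ modulo $D_i$. It has the same sites as $\rho$, because the abelian normal subgroup $Z_i$ centralises every $M_j$. But $\rho''(N)$ is the projection of $\rho(N)$ to $D_i$, which is smaller.

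By Lemma 2, each dead site $\varphi$ has a witness whose evaluation $z_\varphi$ lies in $N^J$. Apply the Rounding Lemma to this witness, with $K=\ker\varphi$, and well-order $\Sigma(\Gamma)$. All quotients $A\in\mathcal V$ of $\Gamma$ of order at most $r$ become compatible cards. Their relators are the images of the $z_\varphi$, since rounding preserves $\operatorname{ev}$ and $\nu$.

Take the local solutions given by 3). They share the same $h$. Their orders combine into a linear order on the dead sites of $\Gamma$, because any three sites factor through one card.

Fix $\varphi$, dead or 0, and put $U_\varphi=1$ on the cards through which $\varphi$ does not factor. Each quotient of $\Gamma*F(t_1,\dots,t_J)$ in $\mathcal V$ of order at most $r$ is an image of $A[t]$, where $A$ is the image of $\Gamma$ in it. The resulting images of $U_\varphi$ are compatible, by coherence and (S1). Lemma 3 gives a word $w_\varphi(t)\in\Gamma*F(t_1,\dots,t_J)$ that takes these values under all homomorphisms to $H$. Put
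$$w=y_h\prod_\varphi w_\varphi(z_\varphi)\,w_\varphi(1)^{-1}\in y_hN,$$
with the factor for $\varphi=0$ first. Regard all free generators of $\Gamma$ as unknowns. The equation $w=h$ is solvable in $G$. A solution in $H$ would be a homomorphism $\Gamma\to H$ whose image is a card violating (S2). So $H$ is not verbally closed in $G$.

**$2)\Rightarrow3)$.** A *string* is a typed group $A$ with a nonempty positive word $\sigma$ in $\Sigma(A)$ such that:

- the entries $a,b$ of the letters of $\sigma$ generate $A$;
- for each dead $\varphi$, the word $\sigma_\varphi$ formed by the letters from $\Omega_\varphi$ is a witness.

The relators of a string are the tuples $\operatorname{ev}\sigma_\varphi$. Quotients of strings are strings.

*Step 1. There is a coherent choice of local solutions for all strings.*

A string of length $g$ presents $A$ as a quotient of $\Delta=\Lambda*F(a_1,b_1,\dots,a_g,b_g)$. Let $\mathcal O$ consist of the isomorphism classes of strings of length $g$ that induce a given string on the trivial group. It suffices to treat each $\mathcal O$ separately. Take local solutions as colours, and let $P$ be given by the Sparseness Lemma with $n=|H|$. Replace $P$ by the joint image of its members, so that $P\in\mathcal V$. By property 3) of that lemma, it remains to colour $P$.

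Call a site of $P$ *visible* if it factors through a member. By property 1), exactly one member has the same kernel as this site. That member tells whether the site is alive or dead. For a dead site $\varphi$, it also specifies the positions $j$ of the letters from $\Omega_\varphi$ and their first entries $e_j$. The product of the corresponding letters $(e_j,a_j,b_j)$ is a witness over $P$. Let $z_\varphi\in P^J$ be its evaluation. It maps to the relator tuple of $\varphi$ in each member through which $\varphi$ factors.

For $\varphi$ dead or 0, let $N_\varphi\trianglelefteq P$ consist of the elements $U(z_\varphi)$, where $U\in P[t]$ satisfies $U(1)=1$ and is trivial in $A[t]$ for each member $A$ through which $\varphi$ does not factor. If $Y_1,\dots,Y_d$ are the kernels of these members and $X$ is the normal closure of the entries of $z_\varphi$, then
$$N_\varphi\supseteq[X,Y_1,\dots,Y_d].\tag{2}$$
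Put $N=\prod N_\varphi$ and $G=P/N$. Since $z_0\in N^J$, the marking induces a homomorphism $H\to G$.

This homomorphism has no left inverse. To see this, let $\rho\colon P\to H$ be marked. Each $\rho_i$ is visible. Otherwise $\rho$ would map none of the kernels of the members into $C_i$; as these kernels intersect trivially, this contradicts Lemma 1. The joint image of the $\rho_i$ is $\bar H$, so by property 2) and Lemma 7 some $\varphi=\rho_i$ is dead. By Lemma 2, $\rho(X)\not\subseteq D_i$ in (2). Also $\rho(Y_j)\not\subseteq C_i$ for all $j$. Hence $\rho(N_\varphi)\ne1$ by Lemma 1.

It follows that there are $h\in H$ and $v\in y_hN$ such that no homomorphism $P\to H$ sends $v$ to $h$. If $H\to G$ is not injective, take $v=1$ and a nontrivial $h$ in the kernel. If it is injective, then by 2) some equation $w=h$ is solvable in $G$ but not in $H$. In that case let $v$ be the value of $w$ on a lift of a solution.

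Order the dead sites and write $v=y_hU_0(z_0)\prod U_\varphi(z_\varphi)$, as in the definition of the $N_\varphi$. The images of these data in the members form a colouring of $P$. This completes Step 1.

*Step 2. From strings to cards.*

We use the following standard facts [HS12]. For a finite alphabet $\Sigma$, the ultrafilters on the free semigroup $\Sigma^+$ form a semigroup $\beta\Sigma^+$. Homomorphisms from $\Sigma^+$ to free semigroups and to finite groups extend by continuity to homomorphisms. The semigroup $\beta\Sigma^+$ has a smallest ideal. This ideal contains an idempotent, and for any such idempotent $\varepsilon$ the set $\varepsilon(\beta\Sigma^+)\varepsilon$ is a group. Epimorphisms map the smallest ideal onto the smallest ideal. Each ultrafilter in the smallest ideal contains every ideal of $\Sigma^+$, in particular the set of words involving all letters.

Fix $n$ and such an idempotent $\varepsilon$ for the alphabet $[n]=\{1,\dots,n\}$. Consider a card $A$ and a rigid surjection $f\colon[n]\to\Sigma(A)$. The rule $x\mapsto f(\varepsilon)\,x\,f(\varepsilon)$ on letters defines a homomorphism $W\mapsto\widehat W$ from $F(\Sigma(A))$ to a subgroup of $\beta\Sigma(A)^+$. For a homomorphism from $F(\Sigma(A))$ to a finite group, the value on $W$ equals the value on $\widehat W$-almost all positive words.

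In each witness $W_\varphi$ of the card, substitute
$$(e,a,b)\mapsto(e,a,b)\cdot(a,b)^{-1}.$$
Let $W$ be the product of the resulting words, with the sites ordered by the least letters of the sets $\Omega_\varphi$. In a quotient through which $\varphi$ does not factor, the word for $\varphi$ cancels completely. Hence the formation of $W$, and therefore that of $\widehat W$, commutes with passing to quotients.

By the facts above, $\widehat W$-almost every positive word is a string with the same relators as the card. There are finitely many local solutions for these relators. So Step 1 assigns one and the same local solution $c(A,f)$ to $\widehat W$-almost all words. The choice $c(A,f)$ is coherent for pairs $(A,f)$.

It remains to remove the dependence on $f$. Let $n_0$ be the largest size of the alphabet of a card. For $d\le n_0$, colour each rigid surjection $f\colon[n]\to[d]$ by the list of all $c(A,f)$ with $|\Sigma(A)|=d$. The number of colours does not depend on $n$. By the Graham–Rothschild theorem [GR71], for large $n$ there is a rigid surjection $\theta\colon[n]\to[n_0]$ such that, for rigid $f\colon[n_0]\to[d]$, the colour of $f\theta$ depends only on $d$. Then $A\mapsto c(A,f\theta)$ is a coherent choice for all cards. ∎

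## 5. Two examples

**Example 1.** Condition (C) is not sufficient. Let $H=\mathbb Z_3^2\rtimes\langle b\rangle$, where the involution $b$ acts by inversion. This group satisfies (C). Its four quotients isomorphic to $S_3$ embed it in $G=S_3^4$.

Each $h\in H$ lies in a subgroup that maps isomorphically onto one of the factors. So some homomorphism $G\to H$ fixes $h$, and $H$ is verbally closed in $G$. However, $H$ is centreless and directly indecomposable. An epimorphism $G\to H$ would therefore be surjective on a single factor, which is impossible.

**Example 2.** One cannot prove Theorem 1 by bounding the number of unknowns. Let $C=\langle b\rangle\times\mathbb Z_2^m$, where $b$ has order two. Let $X$ be the set of characters $\chi\colon C\to\{\pm1\}$ with $\chi(b)=-1$, and fix $\chi_0\in X$. Put
$$G=\Bigl(\bigoplus_{\chi\in X}Q_\chi\Bigr)\rtimes C,\qquad Q_{\chi_0}=\mathbb Z_3,\qquad Q_\chi=\mathbb Z_5\ \text{ for }\chi\ne\chi_0,$$
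where $C$ acts on $Q_\chi$ through $\chi$. If $a$ is the sum of generators of all the $Q_\chi$, then $H=\langle a,b\rangle$ is dihedral of order 30.

A retraction $G\to H$ would map a single $Q_\chi$ onto $\langle a\rangle$, so there is none. As $H$ is strongly verbally closed [KMO23], some equation $w=h$ is solvable in $G$ but not in $H$.

Every such equation has at least $m$ unknowns. Indeed, given fewer than $m$ elements of $G$, some $\chi\in X\setminus\{\chi_0\}$ agrees with $\chi_0$ on their images in $C$. The subgroup generated by $H$ and these elements maps to $(Q_{\chi_0}\oplus Q_\chi)\rtimes\{\pm1\}$, and this map restricts to an isomorphism on $H$. Hence this subgroup retracts onto $H$.

## References

[AMM14] E. Aichinger, P. Mayr, R. McKenzie, On the number of finite algebraic structures, *J. Eur. Math. Soc.* **16** (2014), 1673–1686.

[BHJN26] S. Brenner, J. Hubička, C. Jahel, J. Nešetřil, Parity obstructions to precompact Ramsey expansions, arXiv:2611.38698.

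[Bog19] O. Bogopolski, On finite systems of equations in acylindrically hyperbolic groups, arXiv:1903.10906.

[Bog22] O. Bogopolski, Equations in acylindrically hyperbolic groups and verbal closedness, *Groups Geom. Dyn.* **16** (2022), 613–682.

[BPR23] A. Barsukov, M. Pinsker, J. Rydval, Containment and FO-rewritability for Guarded Monotone Strict NP, arXiv:2310.01254.

[BPT13] M. Bodirsky, M. Pinsker, T. Tsankov, Decidability of definability, *J. Symbolic Logic* **78** (2013), 1036–1054.

[CSS99] G. Cherlin, S. Shelah, N. Shi, Universal graphs with forbidden subgraphs and algebraic closure, *Adv. Appl. Math.* **22** (1999), 454–491.

[DH92] K. Doerk, T. Hawkes, *Finite soluble groups*, de Gruyter, 1992.

[GR71] R. L. Graham, B. L. Rothschild, Ramsey's theorem for $n$-parameter sets, *Trans. Amer. Math. Soc.* **159** (1971), 257–292.

[HJ63] A. W. Hales, R. I. Jewett, Regularity and positional games, *Trans. Amer. Math. Soc.* **106** (1963), 222–229.

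[HN19] J. Hubička, J. Nešetřil, All those Ramsey classes, *Adv. Math.* **356** (2019), 106791.

[HS12] N. Hindman, D. Strauss, *Algebra in the Stone–Čech compactification*, 2nd ed., de Gruyter, 2012.

[IJ25] A. Ivanov, F. Jaffrennou, Ramsey property for spaces with bilinear forms, arXiv:2503.08312.

[KK24] O. K. Karimova, A. A. Klyachko, Finite symmetric groups are strongly verbally closed, arXiv:2405.01179.

[KMM18] A. A. Klyachko, A. M. Mazhuga, V. Yu. Miroshnichenko, Virtually free finite-normal-subgroup-free groups are strongly verbally closed, *J. Algebra* **510** (2018), 319–330.

[KMO23] A. A. Klyachko, V. Yu. Miroshnichenko, A. Yu. Olshanskii, Finite and nilpotent strongly verbally closed groups, *J. Algebra Appl.* **22** (2023), 2350188.

[Mazh18] A. M. Mazhuga, Strongly verbally closed groups, *J. Algebra* **493** (2018), 171–184.

[MR14] A. Myasnikov, V. Roman'kov, Verbally closed subgroups of free groups, *J. Group Theory* **17** (2014), 29–40.

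[Neu67] H. Neumann, *Varieties of groups*, Springer, 1967.

[NR89] J. Nešetřil, V. Rödl, The partite construction and Ramsey set systems, *Discrete Math.* **75** (1989), 327–334.
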